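# Taut higher dimers and the hexahedron recurrence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Pemantle expressed the vertex values of the hexahedron recurrence on $\mathbb Z^3$ as sums over taut double-dimer configurations. We extend their theorem to every variable produced by any sequence of urban renewals on a reduced planar bipartite graph. Such a variable is a Plücker coordinate $\Delta_I$. If $I$ consists of $m$ cyclic intervals, then $\Delta_I$ is a sum over taut $(m-1)$-fold dimer covers. The coefficients are explicit for all $m$. For $m\le5$ they are given by a subtraction-free rule that generalizes $2^{\#\text{loops}}$, and for $m\le4$ the formula has a quantum version. This solves the hexahedron recurrence on $\mathbb Z^d$, at vertices and faces, with no subtraction when $d\le5$.

## 1. Known results and what is new

Speyer [Sp] solved the octahedron recurrence by dimer covers. The main theorem of Kenyon and Pemantle [KP1, Theorem 4.1] says that a vertex value of the hexahedron recurrence on $\mathbb Z^3$ equals
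$$\sum_{W\ \mathrm{taut}}2^{\#\mathrm{loops}(W)}\prod_f x_f^{\,L_f-2-\delta_f(W)} .\tag{1}$$
Here $W$ is a double-dimer configuration, $L_f$ is the length of the face $f$, and $\delta_f(W)$ is the number of dimers along $f$.

The best further results I know are these.

- Melotti [Me] refined (1) for the Kashaev specialization on $\mathbb Z^3$.
- Kenyon and Pemantle [KP2] extended the recurrence to rhombus tilings of any $2d$-gon. They gave a combinatorial formula for one initial tiling and for the variables that are matrix entries.
- Marsh–Scott [MaS] and Muller–Speyer [MuS] gave dimer formulas for *twisted* Plücker coordinates on any reduced graph. For the variables produced by urban renewal, this covers $m=2$.
- Elkin, Musiker and Wright [EMW] used Lam's web immanants [La] to give double- and triple-dimer formulas for certain cluster variables of $\mathrm{Gr}(3,n)$.
- Banaian et al. [BCG] expanded the twist of an arbitrary polynomial over higher dimer covers. Their coefficients are values of the Fraser–Lam–Le pairing [FLL], which are signed sums in general. They identified these with coefficients of basis webs in the multilinear parts of $\mathrm{Gr}(3,12)$ and $\mathrm{Gr}(4,12)$.

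This paper defines tautness in every rank and proves the following.

- **Theorem 1** extends (1) to all reduced graphs and all sequences of urban renewals. The expansion comes from the twist formula, as in [BCG]. What is new is the explicit model and the fact that tautness determines its coefficients (Proposition 7).
- **Theorem 2** is the main result. It removes all signs when $m\le5$, for graphs of any size. This includes every Plücker coordinate in every plabic cluster of $\mathrm{Gr}(4,n)$ and $\mathrm{Gr}(5,n)$. The case $m=5$ needs an additional argument, because the $SL_4$ skein relations involve subtraction.
- **Theorem 3** is a noncommutative refinement. To my knowledge it is new even for (1).

For $m\ge6$ I do not have a subtraction-free rule.

## 2. Statements

### Graphs and variables

All graphs are bipartite and drawn in a disk. They have black boundary vertices $1,\dots,n$ in clockwise order, each of degree at most one. A *zigzag path* turns maximally left at white vertices and maximally right at black ones.

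Let $G$ be a reduced plabic graph whose zigzag paths run from $i$ to $i+k \pmod n$. *Reduced* means that $G$ has no internal leaves, that no zigzag path is closed or repeats an edge, and that no two zigzag paths pass through two common edges in the same order. Any reduced graph extends to one of this type by adding bridges along the boundary, so the condition on endpoints loses nothing.

Label each face $f$ by the set $J(f)$ of endpoints of the zigzag paths that have $f$ on their left. Let $v=(v_1,\dots,v_n)$ be a generic $k\times n$ matrix with maximal minors $\Delta_J$, and put $x_f=\Delta_{J(f)}$. We use the following standard facts [Po, Sc, OPS].

- The $x_f$ are algebraically independent. They form a cluster whose exchange matrix has full rank.
- Urban renewal changes them by the usual rule $x_fx_f'=x_1x_3+x_2x_4$, where $x_1,\dots,x_4$ belong to the neighbouring faces in cyclic order.
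- Any two such graphs are related by urban renewals and vertex contractions or splittings.
- Every $k$-set labels a face of some such graph.

So the variables obtainable from $G$ by urban renewals are exactly the $\Delta_I$.

### Taut webs

Fix a $k$-set $I$ with maximal cyclic intervals $I_1,\dots,I_m$, where $m\ge2$, and put $r=m-1$. Let $C_l$ be the cyclic interval of the $k-|I_l|$ points immediately preceding $I_l$. The $C_l$ may overlap. Put
$$\lambda_i=\#\{l: i\in C_l\},\qquad c_i=\#\{l:\ i,i+1\in C_l\}.$$

An *$r$-web*, or $r$-fold dimer cover, is a graph with nonnegative integer edge multiplicities that sum to $r$ at each internal vertex. A *colouring* of an $r$-web $W$ is an ordered decomposition $W=M_1+\dots+M_r$ into $1$-webs. One always exists, by König's edge-colouring theorem. We write $\partial M$ for the set of boundary vertices covered by $M$.

From now on, a *web* is an $r$-web with multiplicity $\lambda_i$ at each boundary vertex $i$.

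**Definition.** A web is *slack at $i$* if, in every colouring, fewer than $c_i$ colours cover both $i$ and $i+1$. It is *taut* if it is slack nowhere.

Let $W$ be a web on $G$. Let $w_f$ be the number of white vertices of the face $f$. Let $\delta_f(W)$ be the total multiplicity of those edges of $f$ that do not end on the boundary. Put $c_f=c_i$ for the boundary face between $i$ and $i+1$, and $c_f=0$ for interior faces. Define
$$E_f(W)=r(w_f-1)-\delta_f(W)-c_f,\qquad x^W=\prod_f x_f^{E_f(W)} .$$

For disjoint sets $S_1,S_2,\dots$, list each in increasing order and concatenate the lists. Let $\operatorname{sgn}(S_1,S_2,\dots)$ be the sign of the permutation that sorts the result.

**Theorem 1.** There is a sign $\varepsilon$, depending only on the $I_l$, with the following property. For a web $W$ put
$$t(W)=\varepsilon\sum \operatorname{sgn}(T_1,\dots,T_r)\prod_{l=1}^r\operatorname{sgn}(C_l,T_l).\tag{2}$$
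The sum is over the colourings with $C_l\subset\partial M_l$ for $l=1,\dots,r$, and $T_l=\partial M_l\setminus C_l$. Then for every $G$,
$$\Delta_I=\sum_{W\ \text{taut web on } G}t(W)\,x^W .\tag{3}$$
Distinct webs give distinct monomials, and the coefficients in (3) are nonnegative.

### The subtraction-free rule

To *tidy* a web, repeat the following steps as long as possible:

- delete edges of multiplicity $0$;
- delete isolated internal edges;
- contract the two edges at an internal vertex of degree two whose neighbours are distinct and internal.

Webs are tidied before and after each of the following rules.

**(R1)** Delete a component that has no boundary vertex, and multiply by its number of colourings.

**(R2)** Merge two parallel edges of multiplicities $a,b$, and multiply by $\binom{a+b}{a}$. The two edges need not bound a face.

**(R3)** Suppose a square face has multiplicities $a_1,\dots,a_4$ in cyclic order, with sum $r+p$ and $p>0$. Perform urban renewal: erase its sides, draw a smaller square inside, and join the new corners to the old ones. Let $W_j$ have multiplicities
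$$(a_3-j,\ \ a_4-p+j,\ \ a_1-j,\ \ a_2-p+j)$$
on the corresponding new sides. The multiplicities of the joining edges are then forced. Replace $W$ by
$$\sum_{j=0}^p\binom pj W_j,\tag{4}$$
omitting terms with a negative multiplicity.

The same operation with $p=0$ is a *neutral move*. It is reversible, and it can occur only if $r\ge4$.

A tidy web is *terminal* if no sequence of neutral moves makes one of the three rules applicable. To *reduce* a web that is not terminal, make neutral moves until a rule applies, apply it, and continue with each resulting term.

**Theorem 2.** Let $m\le5$. Every reduction of a web $W$ ends in a nonnegative integer combination of terminal webs. Whatever choices are made, $t(W)$ is the sum of the coefficients of the taut terminal webs.

For $m=3$, reduction only removes loops. So $t(W)=2^{\#\mathrm{loops}}$ for taut $W$, and $E_f=L_f-2-\delta_f$ at interior faces, as in (1).

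For an example with $m=4$, take $I=\{1,3,5,7\}$ and $n=8$. The only taut terminal web is an octagon with eight legs, and $t(W)$ counts the octagons obtained by reducing $W$.

### The quantum version

Let $m\le4$. Then the reduction can be carried out with the Temperley–Lieb and Kuperberg relations [Ku]: a loop is worth $r$, a bigon is worth $2$, and a square is the sum of its two resolutions. Define $t_q(W)\in\mathbb N[q^{\pm1}]$ by replacing $2$ and $3$ with $[2]=q+q^{-1}$ and $[3]=q^2+1+q^{-2}$. By [Ku], the result does not depend on the choices made.

Give $G$ any quantum seed in the sense of [BZ] whose compatibility constants all equal $2$. Write $Y^E$ for its normalized monomials.

**Theorem 3.** For $m\le4$, the quantum cluster variable corresponding to $\Delta_I$ is $\sum_W t_q(W)\,Y^{E(W)}$, summed over the taut webs on $G$.

### The hexahedron recurrence

Take a centrally symmetric convex $2d$-gon with integer side lengths $N_1,\dots,N_d$. Its tilings by unit rhombi are the projections of stepped surfaces in $\mathbb Z^d$. Put independent variables on the vertices and rhombi of a tiling $\mathcal T$. Each flip of three rhombi changes these variables by the hexahedron recurrence [KP1, KP2].

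**Corollary 4.** Let $A$ be the value at any vertex or rhombus after any sequence of flips. Then $A$ is given by (3), on an explicit graph $G(\mathcal T)$, with $m\le d$. In particular, Theorem 2 applies when $d\le5$, and Theorem 3 applies when $d\le4$.

Formula (1) is the case of a vertex with $d=3$.

## 3. Proof of Theorem 1

Let $R_\lambda$ be the space of polynomials in the maximal minors of a $k\times n$ matrix that have degree $\lambda_i$ in column $i$. Since $\sum_i\lambda_i=kr$, it is spanned by products of $r$ minors. For a web $W$ define
$$\langle\Delta_{J_1}\cdots\Delta_{J_r},W\rangle=\#\{\text{colourings of } W \text{ with }\partial M_l=J_l\text{ for all } l\}.$$
This extends linearly to $R_\lambda$ [FLL]. Indeed, the dimer partition functions of a weighted planar graph satisfy the Plücker relations, and the count above is the coefficient of $W$ in a product of them.

Put $v_{i+n}=(-1)^{k-1}v_i$, and define the covectors
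$$u_i=\det(\,\cdot\,,v_{i+1},\dots,v_{i+k-1}).$$
The twist formula of [MaS, MuS], in the conventions of [EMW, §3], states that
$$\Delta_J(u)=\sum_{\partial M=J}\ \prod_f x_f^{\,w_f-1-\delta_f(M)},\tag{5}$$
where $M$ runs over the $1$-webs on $G$.

Put $F_i=u_i(v_i)$. This is the variable of the boundary face between $i-1$ and $i$. Let
$$\kappa_l=\prod_{i:\ i,i+1\in C_l}F_{i+1},\qquad \kappa=\prod_{l=1}^m\kappa_l=\prod_f x_f^{c_f}.$$
Multiplying $r$ copies of (5) gives, for every $P\in R_\lambda$,
$$P(u)/\kappa=\sum_{W\text{ on }G}\langle P,W\rangle\,x^W.\tag{6}$$

Define $X\in R_\lambda$ by
$$X(u)=\varepsilon\sum \operatorname{sgn}(T_1,\dots,T_r)\prod_{l=1}^r\det(u_{C_l},u_{T_l}),$$
summed over the partitions $C_m=T_1\sqcup\dots\sqcup T_r$ with $|T_l|=|I_l|$. In (2), the sets $T_l$ automatically form such a partition, by the definition of $\lambda$. Hence $t(W)=\langle X,W\rangle$.

**Lemma 5.** For one choice of $\varepsilon$, we have $X(u)=\kappa\,\Delta_I(v)$.

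*Proof.* Write $I_l=[\alpha,\beta]$ and $C_l=[\gamma,\alpha-1]$, where $\gamma=\beta-k+1$. We have $u_i(v_j)=0$ for $i<j<i+k$. So the $u_i$ with $i\in C_l$ vanish on the $v_j$ with $j\in I_l$. Also, the matrix $(u_i(v_j))_{i,j\in C_l}$ is triangular, with determinant $F_\gamma\kappa_l$.

Multiply $\det(u_{C_l},u_T)$ by $\det(v_\gamma,\dots,v_\beta)=F_\gamma$. The product matrix is block triangular, so
$$\det(u_{C_l},u_T)=\pm\kappa_l\det(u_i(v_j))_{i\in T,\,j\in I_l},$$
with a sign that does not depend on $T$. Laplace expansion now gives
$$X(u)=\pm\kappa_1\cdots\kappa_r\det(u_i(v_j))_{i\in C_m,\ j\in I\setminus I_m}.$$

Consider the two alternating forms $\det(u_i(y_j))_{i\in C_m}$ and $\det(y,v_{I_m})$ in $|C_m|$ vectors $y_j$. Both are top-degree forms on $\mathbb C^k/\operatorname{span}(v_{I_m})$, so they are proportional. Evaluating at $y=v_{C_m}$ shows that the ratio is $\pm\kappa_m$. Taking $y=v_{I\setminus I_m}$ finishes the proof. ∎

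**Lemma 6.** If a web $W$, on any graph, is not taut, then $t(W)=0$.

*Proof.* Suppose $W$ is slack at $i$. Regard the $u_j$ as independent variables, and substitute $u_i+zu_{i+1}$ for $u_i$. The polynomial $X$ is multilinear in the $m$ wedges $\bigwedge_{j\in C_l}u_j$. The substitution changes only $\lambda_i-c_i$ of these wedges, each linearly in $z$. So the result has degree at most $\lambda_i-c_i$ in $z$.

Order the columns starting with $i,i+1$, and expand $X$ in standard monomials. For each monomial that occurs, count its factors containing both $i$ and $i+1$. Let $b$ be the least such count.

The coefficient of $z^{\lambda_i-b}$ comes only from the monomials with count $b$. It is obtained by replacing $i$ with $i+1$ in each factor that contains $i$ but not $i+1$. This operation sends distinct standard monomials to distinct standard monomials. So that coefficient is nonzero, and therefore $b\ge c_i$.

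Thus every monomial of $X$ has at least $c_i$ factors containing both $i$ and $i+1$. Each such monomial pairs to zero with $W$. ∎

Equation (6) and Lemmas 5 and 6 give (3).

Two webs on $G$ differ by an integer combination of the alternating boundaries of interior faces. Their exponent vectors differ by the exchange matrix applied to this combination. That matrix has full rank, so distinct webs give distinct monomials. Nonnegativity now follows from the positivity theorem of Lee and Schiffler [LS]. For $m\le5$, Theorem 2 proves it independently. This proves Theorem 1. ∎

The key to Theorem 2 is the following converse of Lemma 6.

**Proposition 7.** If $P\in R_\lambda$ pairs to zero with every non-taut web, then $P$ is a scalar multiple of $X$.

*Proof.* Let $f$ be the boundary face of $G$ between $i$ and $i+1$. It has $w_f-1$ internal black vertices, so $\delta_f(M)\le w_f-1$ for every $1$-web $M$. If $M$ covers both $i$ and $i+1$, then two white vertices of $f$ are matched to the boundary, so $\delta_f(M)\le w_f-2$. Summing over a suitable colouring shows that $E_f(W)\ge0$ for every taut $W$.

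The right side of (6) therefore has only minors of interior faces in its denominator. The left side has only minors of boundary faces in its denominator. These minors are distinct irreducible polynomials, so $P(u)/\kappa$ is a polynomial in $v$.

This polynomial is $SL_k$-invariant. It has the same degree in each column as $X(u)/\kappa=\Delta_I$. So it is an invariant multilinear function of the $k$ vectors $v_I$, and it equals $s\Delta_I$ for a scalar $s$. Thus $P-sX$ vanishes on every $u$ that arises from some $v$.

Given generic covectors $u_i$, choose $v_j\ne0$ in the common kernel of $u_{j-k+1},\dots,u_{j-1}$. The covectors built from this $v$ are nonzero multiples of the given ones. Since $P-sX$ is homogeneous in each column, it is zero. ∎

## 4. Proof of Theorem 2

Assume $r\le4$. Write $[W]=\langle\,\cdot\,,W\rangle$. This functional records the number of colourings of $W$ for each assignment of colours at the boundary.

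The *size* of a tidy web is the dimension of its cycle space.

### 4.1 The rules are valid and terminate

**Lemma 8.** Tidying, neutral moves and (R1)–(R3) preserve $[W]$. Neutral moves preserve size. Every term produced by a rule has smaller size. If $W$ is slack at $i$, so is every term produced from it.

*Proof.* The first claim is immediate for tidying, (R1) and (R2). Identity (4) is the square switch relation of [CKM, FLL]. Here is a direct proof.

Fix the colours of all edges other than the four sides. For each colour, consider the old corners that it does not yet cover. They must include equally many black and white vertices, or there are no completions on either side. So these corners are one of the following:

- all four corners, for $s$ colours;
- no corner, for $s'$ colours;
- the two ends of side $h$, for $o_h$ colours.

Counting at the corners gives an integer $y$ such that
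$$a_1=y+o_1,\quad a_3=y+o_3,\quad a_2=s-y+o_2,\quad a_4=s-y+o_4 .$$
It follows that $p=s-s'$, and that $W$ has $\binom sy$ completions.

In $W_j$, a colour of the first kind must use the four joining edges. A colour of the third kind must use two joining edges and the opposite new side. Each colour of the second kind chooses a pair of opposite new sides. So $W_j$ has $\binom{s'}{y-j}$ completions. Now (4) is Vandermonde's identity.

Urban renewal does not change the dimension of the cycle space. In a neutral move, all four new sides have positive multiplicity, so the size is unchanged. In (R3), the new sides sum to $r-p\le3$, so one of them is deleted and the size drops. Rules (R1) and (R2) also remove a cycle.

Finally, all coefficients are positive. So the boundary colours of any colouring of a term also occur in some colouring of $W$. This gives the last claim. ∎

In particular, every reduction terminates.

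### 4.2 Benzene faces

In this subsection $r=4$. Following [GPPSS], a *benzene* is a hexagonal face with multiplicities $2,1,2,1,2,1$. Each of its vertices has exactly one more edge, a *leg*, of multiplicity $1$. The *benzene move* $W\mapsto W'$ exchanges the multiplicities $1$ and $2$ around the face.

This move changes $[W]$ by a difference of two webs. The next lemma shows that it is never needed to make a rule applicable.

**Lemma 9.** If $W$ is terminal, so is $W'$.

*Proof.* We first show that no square face of a terminal web shares a vertex with a benzene $B$. Suppose one does. The vertices of $B$ are trivalent, so the square contains an edge $e$ of $B$ and the legs at both ends of $e$.

Since the web is terminal, all four sides of the square have multiplicity $1$. The other two corners of the square are not on $B$, since otherwise the square would have a double edge or the web would have parallel edges.

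Make the neutral move at this square. Both ends of $e$ become vertices of degree two. Contracting them turns $B$ into a square with multiplicities $1,1,2,1$. Rule (R3) applies to this square, which is a contradiction.

So a neutral move on $W$ leaves $B$ intact, and it gives another terminal web containing $B$. The benzene move does not change the underlying graph, and it changes no multiplicity on a square face. It therefore commutes with every sequence of neutral moves, and it does not affect whether a rule applies. ∎

Let $W^\flat$ be obtained from $W$ by changing $2,1,2,1,2,1$ to $3,0,3,0,3,0$ and tidying. It has smaller size than $W$.

**Lemma 10.** We have
$$[W]-[W^\flat]=[W']-[W'^\flat].\tag{7}$$
If $W$ is slack at $i$, then so are $W'$, $W^\flat$ and $W'^\flat$.

*Proof.* Relation (7) is the known benzene relation; see [GPPSS]. We need its explicit form.

Fix the colours of the six legs. There are no completions unless the three black vertices and the three white vertices receive the same multiset of leg colours. Assume that they do.

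Suppose the two legs at each double edge agree. Then $W^\flat$ has one completion. In $W$, the three simple edges of the hexagon must share one colour that is absent from the legs.

Otherwise $W^\flat$ has no completion. In $W$, a double edge with legs coloured $g\ne g'$ forces the colours $g',g$ on the adjacent simple edges. This leaves at most one completion.

Subtracting the two counts gives the following table.

| Leg colours | Completions of $W$ minus completions of $W^\flat$ |
|---|---|
| one colour | 2 |
| two colours, the rarer one on neighbouring legs | 1 |
| two colours, the rarer one on opposite legs | 0 |
| three colours, some two opposite legs agree | 1 |
| three colours, no two opposite legs agree | 0 |

The table is invariant under rotation by one step, which proves (7). Its entries are nonnegative, so $W^\flat$ is slack at $i$ whenever $W$ is. The same holds for $W'^\flat$ and $W'$.

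It remains to compare $W$ and $W'$. Suppose $W'$ has a colouring in which every colour in a set $S$ of size $c_i$ covers both $i$ and $i+1$. We show that $W$ has one too.

If the table entry for its leg colours is positive, the colouring outside the hexagon extends to $W$. Otherwise the legs have three different colours, one for each double edge of $W'$. Two of these colours are both in $S$ or both outside $S$. Replace one by the other on the legs. This does not change which legs have colours in $S$. The new pattern is in the second row of the table, so it extends over the hexagon of $W$.

Now take the edges with colours in $S$, using the old colouring outside the hexagon and the new one on it. They form a $c_i$-web contained in $W$, with multiplicity $c_i$ at both $i$ and $i+1$. Colouring it and its complement separately gives the required colouring of $W$. ∎

### 4.3 Terminal webs are independent

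For $r=4$, group the terminal webs into *classes* connected by neutral and benzene moves. For $r\le3$, each terminal web is its own class. By Lemmas 8–10, size and slackness at $i$ are constant on each class.

**Lemma 11.** One can choose a web $W_{\mathcal C}$ in each class $\mathcal C$ so that the $[W_{\mathcal C}]$ are linearly independent.

*Proof.* By [FLL, Lemma 5.4], the colouring counts of $W$ are the coordinates of its $SL_r$ tensor invariant, up to a global sign and signs that depend only on the boundary colours. So we may use the known web bases.

For $r=1$ there is one tidy web. For $r=2$ the terminal webs are noncrossing matchings. For $r=3$ they are non-elliptic webs. These are independent [Ku].

Let $r=4$. Split each boundary edge of multiplicity $a$ into $a$ simple edges ending at consecutive boundary points. This commutes with both kinds of move and preserves linear relations. So we may assume that all boundary edges are simple.

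Orient the simple edges from black to white, and shrink each double edge to a point. This gives an oriented $4$-valent plane graph $Q(W)$. We use the following result [GPPSS, Theorems A, B and 3.25].

> Call a move class *well oriented* if, for all its members, $Q(W)$ is a simple graph, every component meets the boundary, and every $3$-cycle is cyclically oriented. Then suitable representatives of the well-oriented classes, one from each, form a basis of the invariant space.

It remains to show that our classes are well oriented. Let $W$ be terminal. Every component meets the boundary, since (R1) does not apply.

An interior face of $Q(W)$ with $s$ sides comes from a face of $W$ with $s$ simple edges and $s'\le s$ double edges, where $s+s'$ is even. If $s\le2$, or if $s=3$ and $s'=1$, then (R2) or (R3) applies. So $Q(W)$ has no interior face with at most two sides. Every triangular face comes from a benzene and is cyclically oriented.

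View $Q(W)$ as a system of curves that go straight through each vertex. Moving a curve across a triangular face is a benzene move, so it stays within the class.

We now use Steinitz's lens lemma (see [CIM, §6]). It says that if some curve is closed or crosses itself, or if two curves cross twice, then such triangle moves produce an interior face with at most two sides. That is impossible here. So the curves are simple arcs, and any two cross at most once.

It follows that $Q(W)$ is simple, and that the edges of any $3$-cycle lie on three different curves. If one of these curves entered the inside of the $3$-cycle, it would have to leave through a vertex of the cycle. It has already passed through two of these vertices, and the third lies on the other two curves. So every $3$-cycle bounds a face, and it is therefore cyclically oriented. ∎

### 4.4 Conclusion

The sets $C_l$ play the role of Kuperberg's clasps, except that they may overlap. For disjoint clasps, compatibility with the web bases is proved in [Ku] and [EG].

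There is at least one taut class. Otherwise Lemmas 6 and 8 would give $t\equiv0$, contradicting (3).

Let $\mathcal C$ be a taut class. By Lemma 11, there is a $P\in R_\lambda$ that pairs to $1$ with $W_{\mathcal C}$ and to $0$ with every other representative.

We claim that $\langle P,W\rangle=0$ whenever $W$ is slack at some $i$. We use induction on size.

- Suppose $W$ is not terminal. Lemma 8 writes $[W]$ as a combination of smaller webs that are slack at $i$, and the claim follows.
- Suppose $W$ is terminal. Then its class is slack at $i$, so it is not $\mathcal C$. Join $W$ to its representative by moves. Neutral moves do not change the pairing with $P$. By Lemma 10, a benzene move changes it only by the values on two smaller slack webs, and these are zero. So $\langle P,W\rangle=0$.

By Proposition 7, $P$ is a nonzero multiple of $X$. Different taut classes would give linearly independent polynomials $P$. Hence $\mathcal C$ is the only taut class.

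A web smaller than those in $\mathcal C$ reduces to terminal webs outside $\mathcal C$, so $t$ vanishes on it by Lemma 6. By (7), $t$ therefore takes a single integer value $z$ on $\mathcal C$.

Let $N(W)\ge0$ be the sum of the coefficients of the taut terminal webs in any reduction of $W$. We have shown that $t(W)=zN(W)$.

Finally, choose $G$ with a face labelled $I$, and set every $x_f=1$ in (3). This gives $1=z\sum_W N(W)$. Hence $z=1$. ∎

## 5. Proof of Theorem 3

We follow the method of [Sp, KP1]: check one graph, then check invariance under the local moves.

Suppose $I$ labels a face of $G$. By Theorem 1, exactly one web on $G$ has $t(W)\ne0$, and it has $t(W)=1$ and $x^W=\Delta_I$. Each $t_q(W)$ has nonnegative coefficients, is invariant under $q\mapsto q^{-1}$, and equals $t(W)$ at $q=1$. So the theorem holds for this $G$. For the same reason, $t_q$ vanishes on all non-taut webs, so we may sum over all webs.

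Contraction and splitting preserve both $t_q$ and the exponents.

Now let $G'$ be obtained from $G$ by urban renewal. Fix the multiplicities of all edges of $G$ other than the four sides of the square. This fixes the sum $r+p$ of the old sides, and the new sides then sum to $r-p$. Exchanging $G$ and $G'$ if necessary, assume $p\ge0$. We claim that
$$t_q(W)=\sum_j{p\brack j}_q\,t_q(W_j),\tag{8}$$
with symmetric $q$-binomial coefficients.

If some side has multiplicity $0$, there is only one term. It has $j\in\{0,p\}$, and $W_j$ tidies to the same web as $W$. Otherwise, up to rotation, the sides are as follows.

- For $r=2$ they are $(1,1,1,1)$, and (8) says that a loop is worth $[2]$.
- For $r=3$ they are $(1,1,1,1)$, $(2,1,1,1)$ or $(2,1,2,1)$. Then (8) is the square, bigon or loop relation, respectively.

This proves (8).

The square has exponent $-p$ in $W$ and exponent $p$ in $W_j$. In passing from $W$ to $W_j$, the exponents of the faces across sides $1$ and $3$ drop by $p-j$. Those across sides $2$ and $4$ drop by $j$.

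Let $V$ be a web on $G'$ with the fixed outside multiplicities. For each $0\le j\le p$ there is a unique web $V^{j}$ on $G$ with $(V^{j})_j=V$. The quantum mutation formula [BZ, §4] therefore reads
$$Y'^{\,E(V)}=\sum_{j=0}^p{p\brack j}_q\,Y^{E(V^{j})}.$$
Multiply by $t_q(V)$, sum over $V$, and apply (8). The sums for $G$ and $G'$ agree. ∎

## 6. Proof of Corollary 4

**The graph of a tiling.** Let $\Gamma(\mathcal T)$ be the graph of [KP1]. It has a small square inside each rhombus and an edge crossing each edge of $\mathcal T$. Its faces correspond to the vertices and rhombi of $\mathcal T$. A flip is a composition of six urban renewals, which changes the face variables by the hexahedron recurrence [KP1, §§2–3].

A zigzag path that enters a rhombus leaves it through the opposite side. So each strip of rhombi joining opposite sides of the polygon carries two zigzag paths, one in each direction.

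Number the sides of the polygon $1,\dots,2d$ clockwise. Call the paths that end on side $s$ *block $s$*. The paths of one block are disjoint.

**Adding bridges.** A *bridge* is an edge, with one black and one white end, that joins two neighbouring boundary edges. Depending on which end is white, it exchanges either the two incoming paths or the two outgoing paths.

Reverse the order of each block with bridges, crossing each pair of its paths once. Do this where the block ends if $s$ is even, and where it starts if $s$ is odd. Insert vertices of degree two to keep the graph bipartite and its boundary vertices black. The result is $G(\mathcal T)$.

Put $k=\sum_jN_j$ and $n=2k$. The zigzag paths of $G(\mathcal T)$ run from $i$ to $i+k$. Two paths from opposite blocks meet their common edges in opposite orders. Any other two paths meet along exactly one edge, possibly subdivided. So $G(\mathcal T)$ is reduced.

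Flips do not touch the bridges. Hence $A=\Delta_I$, where $I$ is the label of the corresponding face for the final tiling.

**Counting intervals.** Inside the polygon, the paths of one block are disjoint and parallel. So those that have the given face on their left leave the polygon along a final segment of their side.

After the reversals, $I$ meets each odd side in a final segment and each even side in an initial segment. Therefore $I$ meets the union of sides $2l-1$ and $2l$ in one interval, possibly empty. This gives $m\le d$. If $m=1$, then $A$ is an initial variable and there is nothing to expand. ∎

**Recovering (1).** Take $d=3$ and $N_1=N_2=N_3=N$, and let $A$ be the value at the apex of the full cube. Then $I$ consists of three alternate sides, and $C_1,C_2,C_3$ partition the boundary into arcs of $2N$ points.

A double-dimer configuration is taut exactly when no path joins two consecutive points of one arc. By planarity, this forces three nested families of $N$ paths. The weight of such a configuration is $2^{\#\mathrm{loops}}\,x^W$. This is formula (1), with the bridges replacing the frozen exterior used in [KP1].
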